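\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\title{A Classification of the Graph Distances\\ That Admit Network Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The shortest-path and resistance distances can be computed by reducing a network piece by piece. We classify the graph distances with this feature. Suppose that a distance extends path length on trees and depends smoothly on the edge lengths, that any two-terminal subnetwork can be replaced by one edge, and that a bounded number of real parameters describes any three-terminal subnetwork. We prove that the distance is then a negative multiple of the logarithm of a random-cluster connection probability, or a degenerate form of it. Every such distance with rational parameters is \#P-hard to evaluate, except the resistance distance. If the describing parameters are the three terminal distances, smoothness is not needed, and the only metrics are the shortest-path, resistance, and Ising distances. With four terminals only the first two remain.
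\end{abstract}

\section{Introduction}
\label{s_intro}

Much work has gone into finding graph distances that lie between the shortest-path distance and the resistance distance~\cite{KR}. Chebotarev~\cite{Che1} constructed the logarithmic forest distances, which have both as limits and are graph-geodetic: the triangle inequality becomes an equality exactly at separating vertices. Other proposals include the walk distances~\cite{Che3}, the free energy distance~\cite{KSS}, and the nonlinear $p$-resistances~\cite{Gur,AvL}. The bottleneck identity of~\cite{Che2} gives further graph-geodetic distances, one of them based on connection reliability.

The two classical distances share more than additivity at cutpoints. A part of a network influences the rest only through a few numbers attached to its boundary. Series-parallel reduction, the star-triangle transformation, vertex elimination, and the formulas for inserting an edge all rest on this fact. Which other distances behave in this way? Can one pass from shortest paths to resistances without losing it?

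We answer these questions by two classification theorems. Theorem~\ref{t_main} allows any bounded number of boundary parameters. It shows that the smooth solutions form a two-parameter family, governed by the Tutte polynomial. Theorem~\ref{t_three} requires the parameters to be the boundary distances themselves, and leaves only shortest paths, resistances, and the Ising model. The hypotheses mention no flows, spins, or sums over subgraphs.

The closest earlier results start from a given model or from a linear structure. Kalman and Krauthgamer~\cite{KK} proved that, among the $\ell_p$ flow metrics, a local star-triangle transformation exists only for $p=1,2,\infty$. The special role of the Ising model for this transformation among Potts models is well known; see~\cite{BKT}. The universality theorem for the Tutte polynomial~\cite{OW} assumes a linear deletion-contraction rule, and the characterization of partition functions in~\cite{FLS} assumes positivity and rank bounds for connection matrices. Here the series-parallel law is unknown, and all dependence on the boundary parameters may be nonlinear.

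By a \emph{network} we mean a finite multigraph without loops whose edges have lengths $\ell_e\in(0,\infty)$. We write $G-e$ for deletion, $G/e$ for contraction with loops discarded, and $G+jk(\ell)$ for the insertion of an edge $jk$ of length~$\ell$.

\begin{defin}
\label{d_dist}
A \emph{network distance} $d$ assigns to each connected network $G$ a symmetric real function $d_G(i,j)$, zero for $i=j$ and positive otherwise, invariantly under isomorphism. It is extended to disconnected networks componentwise, with the value $\infty$ between components. We require that
\begin{itemize}
\item[(i)] on a tree, $d_G(i,j)$ is the length of the path from $i$ to $j$;
\item[(ii)] $d_G(i,j)$ is continuous in each $\ell_e$, tends to $d_{G-e}(i,j)$ as $\ell_e\to\infty$, and tends to $d_{G/e}(i,j)$ as $\ell_e\to0$.
\end{itemize}
We call $d$ \emph{smooth} if, on each connected multigraph, it is a $C^\infty$ function of the positive edge lengths. We call $d$ a \emph{network metric} if it obeys the triangle inequality.
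\end{defin}

\begin{defin}
A network distance is \emph{reducible} if the following holds whenever $G$ is the union of edge-disjoint networks $H$ and $K$ with exactly two common vertices $s,t$. Replacing $H$ by an edge $st$ of length $d_H(s,t)$, or by no edge if this is infinite, preserves the distances between the vertices of~$K$.
\end{defin}

By (i), a reducible distance is additive at cutpoints and ignores parts that hang from a single vertex.

A \emph{three-terminal network} is a network $H$ with marked vertices $i,j,k$ such that $j\notin\{i,k\}$ and $H+jk(\ell)$ is connected. We allow $i=k$. Its \emph{response} is the map of $(0,\infty)$ into itself given by
\[
\Phi_H(\ell)=d_{H+jk(\ell)}(i,j).
\]

\begin{defin}
A network distance has \emph{finite type} if, for some $N$, one can assign to every three-terminal network $H$ a vector $\sigma(H)\in\R^N$ that determines $\Phi_H$ and, on each marked multigraph, depends continuously on the edge lengths.
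\end{defin}

The weighted shortest-path distance $d^s$ and the resistance distance $d^r$, with the $\ell_e$ as resistances, are reducible network metrics of finite type.

Section~\ref{s_tutte} defines the Tutte distances and states the main theorem, which is proved in Sections~\ref{s_par} and~\ref{s_main}. Section~\ref{s_three} contains the second classification. Section~\ref{s_forest} characterizes the logarithmic forest distances.

\section{Tutte distances}
\label{s_tutte}

Fix $\lambda,\mu\ge0$. To a length $\ell$ we attach the quantities
\begin{equation}
\label{e_vy}
v(\ell)=\frac{\lambda}{e^{\lambda\ell}-1},\qquad
y(\ell)=\frac{1-e^{-\lambda\ell}}{\lambda}=\frac1{v(\ell)+\lambda},
\end{equation}
read as $1/\ell$ and $\ell$ when $\lambda=0$. We call $v_e=v(\ell_e)$ the \emph{conductance} of~$e$.

Let $G$ be connected. For $A\subseteq E(G)$, let $\kappa(A)$ be the number of components of the spanning subgraph with edge set $A$. Put $\nu(A)=|A|-|V(G)|+\kappa(A)$ and $v^A=\prod_{e\in A}v_e$. For $i\ne j$, with the convention $0^0=1$, set
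\[
C_{ij}=\sum_{A\text{ joins }i,j}v^A\lambda^{\kappa(A)-1}\mu^{\nu(A)},\qquad
D_{ij}=\sum_{A\text{ does not join }i,j}v^A\lambda^{\kappa(A)-2}\mu^{\nu(A)}.
\]
Spanning trees make $C_{ij}$ positive, and two-tree forests make $D_{ij}$ positive.

\begin{defin}
The \emph{Tutte distance} $d^{\lambda,\mu}$ is defined by $v\bigl(d_G^{\lambda,\mu}(i,j)\bigr)=C_{ij}/D_{ij}$.
\end{defin}

Up to normalization, $C_{ij}/D_{ij}$ is the effective edge weight of the multivariate Tutte polynomial~\cite{Sok}. For $\lambda,\mu>0$,
\[
d_G^{\lambda,\mu}(i,j)=-\tfrac1\lambda\ln\Pr(i\text{ and }j\text{ are joined})
\]
in the random-cluster model~\cite{FK,Gri} with edge weights $\mu v_e$ and cluster weight $q=\lambda\mu$. Thus $\lambda\mu=1$ gives the reliability distance of~\cite{Che2}. For $\lambda\mu=2$ we get the \emph{Ising distance} $-\frac1\lambda\ln\langle s_is_j\rangle$, where the spins $s_i=\pm1$ have couplings $J_e$ with $\tanh J_e=e^{-\lambda\ell_e}$. For $\mu=0$ the sums run over unrooted forests, and $d^{0,0}=d^r$ by Kirchhoff's formula.

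For $\lambda>0$, the weight of $A$ is proportional to $(\lambda\mu)^{\nu(A)}\prod_{e\in A}(e^{\lambda\ell_e}-1)^{-1}$. Hence $d^{\lambda,\mu}\to d^s$ as $\lambda\to\infty$ with $\mu$ fixed.

\begin{thm}
\label{t_main}
A network distance is smooth, reducible, and of finite type if and only if it equals $d^{\lambda,\mu}$ for some $\lambda,\mu\ge0$.
\end{thm}

We first check the easy direction, which consists of standard properties of these sums. Below, a \emph{fractional linear} function may be constant.

\begin{prop}
\label{p_easy}
Each $d^{\lambda,\mu}$ is a smooth reducible network distance of finite type. Its responses are fractional linear in the coordinate $v$, and hence in~$y$. Parallel conductances $v,v'$ combine to $v+v'+\mu vv'$.
\end{prop}

\begin{proof}
Smoothness and the last statement follow from the definition.

Let $G=H\cup K$ be connected, and let $G'$ result from replacing $H$. Group the terms of $C_{ij}$ and $D_{ij}$ by $A\cap E(K)$ and by whether $A\cap E(H)$ joins $s$ and $t$. If $H$ is connected, both sums for $G$ equal the corresponding sums for $G'$ times $D_{st}(H)$. Otherwise the sum over $A\cap E(H)$ is again a common positive factor. This proves reducibility.

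For the ends of a path, $C_{ij}=\prod v_e$ and $C_{ij}+\lambda D_{ij}=\prod(\lambda+v_e)$. So lengths add for $\lambda>0$, and by continuity for $\lambda=0$. With reducibility, this gives (i), and also (ii) for a bridge~$e$.

If $e$ is not a bridge and does not join $i$ to $j$, then $C_{ij}$ and $D_{ij}$ are affine in $v_e$. Their constant terms are the sums for $G-e$. Their leading coefficients are the sums for $G/e$ times a common positive factor. If $e$ joins $i$ to $j$, the statement about constant terms is unchanged, $D_{ij}$ does not involve $v_e$, and $C_{ij}\to\infty$ as $v_e\to\infty$. This gives~(ii).

Finally, $C_{ij}$ and $D_{ij}$ for $H+jk(\ell)$ are affine in $v(\ell)$. Their four coefficients can serve as $\sigma(H)$.
\end{proof}

\section{The parallel law}
\label{s_par}

For a network distance $d$, let $P(a,b)$ be the distance across two parallel edges of lengths $a$ and $b$. By (ii), $P$ is separately continuous on $[0,\infty]^2$ if we put $P(a,\infty)=a$ and $P(a,0)=0$. It is also symmetric.

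Every reducible distance obeys the following two rules.
\begin{itemize}
\item[(R1)] Inserting an edge $ij$ of length $\ell$ changes $d(i,j)$ to $P(d(i,j),\ell)$.
\item[(R2)] If a new vertex $z$ is joined to $i$ by an edge of length $\ell$, then $d(z,j)$ is $\ell$ plus the old value of $d(i,j)$.
\end{itemize}
Call $e\in(0,\infty)$ an \emph{idempotent} if $P(e,e)=e$. The next statement uses classical arguments for semigroups on an interval~\cite{Fau,Ling}.

\begin{prop}
\label{p_par}
Suppose that {\rm(R1)} holds. Then $P$ is associative, continuous, nondecreasing, and at most $\min$. If $e$ is an idempotent, then $P(e,t)=\min(e,t)$ for all $t$. If there are no idempotents, then
\begin{equation}
\label{e_gen}
P(a,b)=\varphi\bigl(g(a)+g(b)\bigr),
\end{equation}
where $g$ is a decreasing homeomorphism of $[0,\infty]$ and $\varphi=g^{-1}$.
\end{prop}

\begin{proof}
Associativity is (R1) for three parallel edges. By the intermediate value theorem,
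\begin{equation}
\label{e_div}
a\le f\quad\Longrightarrow\quad a=P(f,s)\ \text{ for some }s.
\end{equation}
Suppose that $P(a,t)>a$. Then $t$ is finite, and since $P(\infty,t)=t$, some $f>a$ satisfies $P(f,t)=f$. Now \eqref{e_div} gives $P(a,t)=P(P(f,t),s)=a$, a contradiction. So $P\le\min$.

For $a\le f$ we get $P(a,t)=P(P(f,t),s)\le P(f,t)$. A separately continuous monotone function is jointly continuous. If $e$ is an idempotent, then $P(e,t)=t$ for $t\le e$ by \eqref{e_div}, and $e=P(e,e)\le P(e,t)\le e$ for $t\ge e$.

Ling's theorem~\cite{Ling} applies to a continuous, associative, nondecreasing operation on a compact interval whose top point is the identity and whose interior points satisfy $P(a,a)<a$. It gives a continuous strictly decreasing $g$, vanishing at the top point, with $g(P(a,b))=\min\{g(a)+g(b),g(0)\}$. Here $g(0)=\infty$, because $P(a,a)>0$ for all $a>0$.
\end{proof}

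\section{Smooth reducible distances of finite type are Tutte distances}
\label{s_main}

In this section $d$ is smooth, reducible, and of finite type with $N$ parameters. We regard the insertion of a short series edge or a long parallel edge as a vector field on $(0,\infty)$. For electrical networks this viewpoint was developed by Lam and Pylyavskyy~\cite{LP}.

Responses are closed under composition. Indeed, identify the vertices $i',j'$ of $H'$ with the vertices $k,j$ of $H$. By reducibility, the resulting network with terminals $i,j,k'$ has response $\Phi_H\circ\Phi_{H'}$. The identity and the maps $\ell\mapsto\ell+b$ and $\ell\mapsto P(\ell,c)$ are responses.

Since $t\mapsto\min(e,t)$ is not smooth, there are no idempotents, and \eqref{e_gen} holds. We claim that $g$ is smooth and $g'<0$. Suppose that $g$ is differentiable at $u$. For $a>u$, put $b(a)=\varphi(g(u)-g(a))$. Differentiating $g(x)=g(P(x,b))-g(b)$ at $x=a$, with $b=b(a)$ held fixed, gives
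\[
g'(a)=g'(u)\,\partial_1P(a,b(a)).
\]
A monotone function is differentiable almost everywhere, so $u$ can be arbitrarily small. Hence $g$ is $C^1$, and the formula holds for all $u<a$. If $g'(u)=0$, then $g$ is constant on $(u,\infty)$, which is false. So $\varphi$ is $C^1$ as well, and repeated use of the formula proves the claim.

Put $w=-1/g'>0$. Then
\begin{equation}
\label{e_int}
\int_0^1\frac{d\ell}{w(\ell)}=\infty,\qquad \int_1^\infty\frac{d\ell}{w(\ell)}<\infty.
\end{equation}
We identify a function $f$ with the vector field $f\,\partial_\ell$. The fields $1$ and $-w$ generate the two families of responses
\begin{equation}
\label{e_flows}
\ell\mapsto\ell+t,\qquad \ell\mapsto\varphi(g(\ell)+t),\qquad t\ge0.
\end{equation}
Write $[f,h]=fh'-f'h$ and $\Phi^*f=(f\circ\Phi)/\Phi'$. If $\Phi'(u)\ne0$, then $\Phi^*$ is a bracket-preserving linear bijection from Taylor series at $\Phi(u)$ to Taylor series at~$u$. Let $\VV_u$ be the span of the Taylor series at $u$ of $\Phi^*1$ and $\Phi^*w$, taken over all responses with $\Phi'(u)\ne0$.

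\begin{prop}
\label{p_lie}
Each $\VV_u$ is a Lie algebra of dimension at most $N$. If $\Phi$ is a response with $\Phi'(u)\ne0$, then $\Phi^*\VV_{\Phi(u)}=\VV_u$.
\end{prop}

\begin{proof}
By a \emph{chain} we mean a sequence $\Psi_0=\mathrm{id}$, $\Psi_r=\Phi_r\circ\Psi_{r-1}$ for $1\le r\le M$, where the $\Phi_r$ are responses and $\Psi_M'(1)\ne0$. We first show that, for any chain, the Taylor series at $1$ of the fields $\Psi_r^*1$ and $\Psi_r^*w$ span a space of dimension at most~$N$.

Suppose instead that $N+1$ of these fields, $f_0,\dots,f_N$, have independent series. They are then independent as functions on a small neighborhood of $1$. So that neighborhood contains points $\ell_0,\dots,\ell_N$ with $\det(f_a(\ell_b))\ne0$ and $\Psi_M'(\ell_b)\ne0$.

If $f_a$ is $\Psi_r^*1$ or $\Psi_r^*w$, insert the first or the second map of \eqref{e_flows}, with parameter $t_a$, after the $r$th stage of $\Phi_M\circ\dots\circ\Phi_1$. Call the resulting map $\Theta_t$. For fixed $\ell$ it is smooth near $t=0$, and the chain rule gives
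\[
\frac{\partial\Theta_t(\ell)}{\partial t_a}\Big|_{t=0}=\pm\,\Psi_M'(\ell)\,f_a(\ell).
\]
Therefore
\begin{equation}
\label{e_eval}
t\mapsto\bigl(\Theta_t(\ell_0),\dots,\Theta_t(\ell_N)\bigr)
\end{equation}
is a diffeomorphism on some nonempty open set of small positive vectors $t\in\R^{N+1}$. On this set the $\Theta_t$ are pairwise distinct. They are responses of networks $H_t$ with one underlying marked multigraph, whose lengths depend continuously on $t$. Thus $t\mapsto\sigma(H_t)$ is a continuous injection of an open subset of $\R^{N+1}$ into $\R^N$. This contradicts invariance of domain.

Now take a chain whose span has the largest possible dimension, and put $u_1=\Psi_M(1)$. Appending a response $\Phi$ with $\Phi'(u_1)\ne0$ cannot enlarge the span. So the span contains $\Psi_M^*\VV_{u_1}$, and $\dim\VV_{u_1}\le N$.

Whenever $\Phi'(u)\ne0$, the map $\Phi^*$ embeds $\VV_{\Phi(u)}$ in $\VV_u$. Any point can be sent to any other by one of the maps \eqref{e_flows}. Hence all the $\VV_u$ have the same dimension, and these embeddings are onto.

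It remains to treat brackets. Let $T_t$ be either family in \eqref{e_flows}, and let $f=\Phi^*Z$ with $Z\in\{1,w\}$ and $\Phi'(u)\ne0$. For small $t\ge0$, the series of $T_t^*f=(\Phi\circ T_t)^*Z$ lies in $\VV_u$. A finite-dimensional space of series is closed under coefficientwise limits. Differentiating at $t=0$, we find that every $\VV_u$ is closed under brackets with $1$ and with $w$. For any $h\in\VV_u$ it follows that
\[
[\Phi^*Z,h]=\Phi^*\bigl[Z,(\Phi^*)^{-1}h\bigr]\in\VV_u.\qedhere
\]
\end{proof}

The next proof contains Lie's classification of finite-dimensional algebras of vector fields on a line~\cite{Lie}, in the case that we need.

\begin{prop}
\label{p_mob}
There are $\lambda,\mu\ge0$ such that, in the coordinates \eqref{e_vy}, every response is fractional linear and parallel conductances $v,v'$ combine to $v+v'+\mu vv'$.
\end{prop}

\begin{proof}
Since $[1,f]=f'$, differentiation acts on $\VV_u$. Let $\chi$ be its characteristic polynomial, of degree $n$. Translations commute with differentiation, so $\chi$ does not depend on $u$. Let $\VV$ be the space of real functions that solve $\chi(\partial_\ell)f=0$. By comparing dimensions, $\VV_u$ consists of their Taylor series at $u$. Thus $\VV$ is a Lie algebra. Moreover, $\Phi^*1$ and $\Phi^*w$ agree with members of $\VV$ on each interval where $\Phi'\ne0$. In particular $1,w\in\VV$, and \eqref{e_int} gives $w(0)=0$.

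At any point, the nonzero members of $\VV$ vanish to the orders $0,\dots,n-1$, and all these orders occur. The bracket of members of orders $n-2$ and $n-1$ has order $2n-4$. Hence $n\le3$.

One root of $\chi$ is $0$. By \eqref{e_int}, $w$ is not $O(\ell)$ at infinity. So either $0$ is a triple root, in which case we put $\lambda=0$, or there is a root $\lambda$ with positive real part. In the latter case suppose that there is a third root $\beta$, and take brackets in the complexification of $\VV$. If $\beta=\lambda$, they produce $e^{2\lambda\ell}$. If $\beta=0$, they produce $\ell e^{\lambda\ell}$. Neither function is a solution. Otherwise they produce $e^{(\lambda+\beta)\ell}$, which forces $\beta=-\lambda$. Since $\chi$ is real, $\lambda$ is real. Thus $\VV$ has one of the bases
\begin{equation}
\label{e_list}
\{1,\ell,\ell^2\},\qquad\{1,e^{\lambda\ell}\},\qquad\{1,e^{\lambda\ell},e^{-\lambda\ell}\}.
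\end{equation}

Pass to the coordinate $y$. The fields $e^{\lambda\ell}$, $1$, $e^{-\lambda\ell}$ become $\partial_y$, $(1-\lambda y)\partial_y$, $(1-\lambda y)^2\partial_y$. In all three cases, $\VV$ consists of polynomial fields of degree at most two and contains $\partial_y$ and $y\partial_y$.

Write a response $\Phi$ in this coordinate, and take a maximal interval on which $\Phi'\ne0$. By Proposition~\ref{p_lie}, $1/\Phi'$ and $\Phi/\Phi'$ are polynomials of degree at most two there. So $\Phi$ is rational. The derivative of a rational function has no simple poles, so $1/\Phi'$ is a constant or a multiple of $(y-y_0)^2$. Hence $\Phi$ is fractional linear on the interval. Its derivative cannot tend to zero at a finite point, so the interval is the whole domain. If there is no such interval, $\Phi$ is constant.

Finally, $w\partial_\ell=Q(y)\partial_y$ with $\deg Q\le2$ and $Q(0)=0$. Since $v=1/y-\lambda$, we obtain $-w\partial_\ell=(A+Bv)\partial_v$ for some constants $A,B$. That is, $dg=dv/(A+Bv)$. As $g$ increases with $v$ and is finite at $v=0$, we have $A>0$ and $B\ge0$. Put $\mu=B/A$. Then $g$ is proportional to $\ln(1+\mu v)$, or to $v$ if $\mu=0$, and \eqref{e_gen} gives the parallel law.
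\end{proof}

So far $d$ is identified on series-parallel networks. To reach all networks, we locate the pole of each response.

\begin{proof}[Proof of Theorem~\ref{t_main}]
By Proposition~\ref{p_easy}, it remains to show that $d=d^{\lambda,\mu}$ for the parameters of Proposition~\ref{p_mob}. We show by induction on the number of edges that Definition~\ref{d_dist}, smoothness, reducibility, and the conclusion of Proposition~\ref{p_mob} determine $d$. Both $d$ and $d^{\lambda,\mu}$ have these properties.

Let $G$ be connected, let $i\ne j$, and let $e=jk$ be an edge at $j$. If $k=i$, use (R1). If $e$ is a bridge, then $d_G(i,j)$ equals $d_{G-e}(i,j)$ or $d_{G-e}(i,k)+\ell_e$, whichever is finite. So assume that $k\ne i$ and that $G-e$ is connected.

Vary the conductance $v$ of $e$, and put $Y_i(v)=y(d_G(i,j))$ and $Y_k(v)=y(d_G(k,j))$. If $v_0$ is the conductance corresponding to $d_{G-e}(k,j)$, then
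\[
Y_k(v)=1/p(v),\qquad p(v)=\lambda+v_0+(1+\mu v_0)v.
\]
We claim that
\begin{equation}
\label{e_aff}
Y_i(v)=\alpha+\beta/p(v)
\end{equation}
for some constants $\alpha,\beta$. This completes the induction. Indeed, $p$ is determined by the distances in $G-e$. By (ii), the limits $v\to\infty$ and $v\to0$ then determine $\alpha$ and $\beta$ from the distances in $G/e$ and $G-e$.

The claim is clear if $Y_i$ is constant. Otherwise write $Y_i=n_i/p_i$ in lowest terms, where $\max(\deg n_i,\deg p_i)=1$. Join a new vertex $z$ to $i$ and $k$ by edges of conductances $a$ and $b$, and let $F(a,b,v)=y(d(z,j))$. Each of the three variable edges meets $z$ or $j$. Therefore $F$ is fractional linear in each variable separately.

A continuous function with this property is rational. To see this, use induction on the number of variables, so that the sections $F_s=F(s,\cdot)$, $s=1,2,3$, are rational. If $F_1\equiv F_2$, then $F=F_1$. Otherwise $F_1\ne F_2$ on a dense set. There the cross-ratio of $F,F_1,F_2,F_3$ equals that of $a,1,2,3$, which expresses $F$ rationally.

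Write $F=U/W$ with coprime polynomials $U,W$. For generic values of any two variables, they keep their degrees in the third and remain coprime. So both have degree at most one in each variable.

Let $b\to0$. By (ii) and (R2), $F$ tends to
\[
\frac{1+aY_i(v)}{a+\lambda}=\frac{p_i(v)+a\,n_i(v)}{(a+\lambda)\,p_i(v)}.
\]
Since $Y_i$ is not constant, the last fraction is in lowest terms and has degree one in each of $a$ and $v$. The identity $U=FW$ passes to the limit. Also $W(a,0,v)\not\equiv0$, for otherwise $b$ would divide both $U$ and $W$. Comparing degrees gives
\[
U(a,0,v)=c\,\bigl(p_i(v)+a\,n_i(v)\bigr)
\]
with a constant $c\ne0$. Letting $a\to0$ instead gives, in the same way, $U(0,b,v)=c'(p(v)+b)$ with $c'\ne0$. At $a=b=0$ these identities yield $c\,p_i=c'p$, which proves~\eqref{e_aff}.
\end{proof}

Known hardness results now single out the resistance distance.

\begin{corol}
\label{c_hard}
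Let $d\ne d^r$ be a smooth reducible network distance of finite type whose parameters $\lambda,\mu$ are rational. Then computing $v(d_G(i,j))$ from rational edge conductances is \#P-hard.
\end{corol}

\begin{proof}
If $\lambda\mu=1$, take all $v_e=\lambda$. Then $2^{|E(G)|}C_{ij}/(C_{ij}+\lambda D_{ij})$ counts the edge sets that join $i$ to $j$, and computing this number is \#P-hard~\cite{Val}.

Otherwise take all $v_e=1$. Then $Z_G=C_{ij}+\lambda D_{ij}$ is the value $T_G(1+\lambda,1+\mu)$ of the Tutte polynomial. If $e=jk$ is not a bridge and $v_0=v(d_{G-e}(j,k))$, then
\[
Z_G/Z_{G-e}=1+(1+\mu v_0)/(\lambda+v_0).
\]
Deleting edges down to a spanning tree therefore computes $Z_G$ from distances. Evaluating $T_G(x_1,x_2)$ at a rational point with $x_1,x_2\ge1$ is \#P-hard unless the point is $(1,1)$ or $(x_1-1)(x_2-1)=1$~\cite{JVW}.
\end{proof}

\section{The shortest-path, resistance, and Ising distances are the only metrics with an update rule}
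\label{s_three}

We now ask that the boundary parameters be the boundary distances. Neither smoothness nor reducibility is assumed.

\begin{defin}
A network distance has a \emph{three-point update rule} if $d_{G+jk(\ell)}(i,j)$ is a function of $\ell$ and the distances in $G$ between $i,j,k$. It has a \emph{four-point update rule} if $d_{G+km(\ell)}(i,j)$ is a function of $\ell$ and the distances in $G$ between $i,j,k,m$. The network $G$ may be disconnected, and the vertices may coincide as long as the new edge is not a loop.
\end{defin}

\begin{thm}
\label{t_three}
The network metrics with a three-point update rule are exactly $d^s$, $d^r$, and the Ising distances $d^{\lambda,2/\lambda}$, $\lambda>0$. The network metrics with a four-point update rule are exactly $d^s$ and $d^r$.
\end{thm}

A three-point rule implies (R1) and (R2). To see this, compare $G$ with a network that has at most one edge and the same distances between the vertices involved. The main step is to find the parallel law.

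\begin{prop}
\label{p_three}
If a network metric has a three-point update rule, then either $P=\min$, or \eqref{e_gen} holds with $g(\ell)=1/\ell$, or it holds with $g(\ell)=-\ln\tanh(\lambda\ell/2)$ for some $\lambda>0$.
\end{prop}

\begin{proof}
Take a triangle whose sides $ij,ik,jk$ have lengths $a,b,c$. By the triangle inequality, its metric is also that of a star with arms $x,y,z\ge0$ leading to $i,j,k$, where
\[
x+y=P(a,b+c),\qquad x+z=P(b,a+c),\qquad y+z=P(c,a+b).
\]
An arm of length zero is contracted. Insert an edge $jk$ of length $\ell$ in both networks. The update rule, (R1), and (R2) give
\begin{equation}
\label{e_star}
P\bigl(a,\,b+P(c,\ell)\bigr)=x+P(y,\,z+\ell).
\end{equation}
By continuity this also holds for $\ell=0$, where it gives $x\le P(a,b)$. Since $y\le c$, we get
\begin{equation}
\label{e_lip}
P(a,b+c)\le P(a,b)+c.
\end{equation}

\emph{Step 1: idempotents.} Put $\delta(a)=a-P(a,a)\ge0$. For $b=a$ and $\ell=0$, identity \eqref{e_star} reads
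\begin{equation}
\label{e_def}
\delta(a)=\bigl(a-P(a,a+c)\bigr)+\delta\bigl(\tfrac12P(c,2a)\bigr).
\end{equation}
As $c$ varies, $\frac12P(c,2a)$ covers $(0,a)$. So every positive number below an idempotent is an idempotent. If the idempotents are unbounded, then $P=\min$.

Suppose that they have a finite positive supremum $e$. It is an idempotent by continuity. Take $a>e$ and $c=e$ in \eqref{e_def}. The last term is $\delta(e/2)=0$, so $P(a,a)=P(a,a+e)$. Call this value $r$. By \eqref{e_div}, $a=P(a+e,s)$ for some finite $s$, whence $r=P(r,s)$. The iterates $s$, $P(s,s)$, $P(P(s,s),s),\dots$ decrease to a limit $s_*$ with $P(s_*,s_*)=s_*$. Thus $r=P(r,s_*)\le s_*\le e$. But for large $a$ we have $r=P(a,a)\ge P(2e,a)$, which tends to $2e$. This is a contradiction.

So if $P\ne\min$, there are no idempotents and \eqref{e_gen} holds. We assume this from now on.

\emph{Step 2: convexity.} By \eqref{e_lip}, $u-P(a,u)$ is nondecreasing in $u$. Equivalently, $\varphi(s)-\varphi(s+\eps)$ is nonincreasing in $s$ for every $\eps>0$. Thus $\varphi$ is midpoint convex, and hence convex. Define $w(u)=-\varphi'_+(g(u))$, using the right derivative. The function $w$ is finite, positive, and nondecreasing. It is not constant, since $\varphi$ is not affine. At every continuity point $u_0$ of $w$,
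\begin{equation}
\label{e_first}
P(u,\varphi(\eps))=u-\eps\bigl(w(u_0)+o(1)\bigr)\qquad\text{as }(u,\eps)\to(u_0,0^+).
\end{equation}
With $u=u_0$ held fixed, this holds at every point.

\emph{Step 3: a triangle with two long sides.} Choose a sequence $\eps\to0^+$ along which $g(2\varphi(\eps))/\eps$ tends to some $\theta\in[0,1]$. Fix $h>0$, and take $a=c=\varphi(\eps)$ and $b=2h$. Then $x=z$ and
\[
2x=P(2h,2a)=2h-\eps\theta\,w(2h)+o(\eps),
\]
while $y\ge\varphi(2\eps)-h\to\infty$. Let $u>h$ be such that $w$ is continuous at $u$ and $u\pm h$, and put $\ell=u-h$. By \eqref{e_first}, the two sides of \eqref{e_star} are
\begin{gather*}
u+h-\eps\bigl(w(u-h)+w(u+h)\bigr)+o(\eps),\\
u+h-\eps\theta\,w(2h)-g(y)\bigl(w(u)+o(1)\bigr)+o(\eps).
\end{gather*}
Hence $g(y)/\eps$ has a finite limit $m(h)$, which does not depend on $u$. For all but countably many $u>h$ we obtain
\begin{equation}
\label{e_dal}
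w(u-h)+w(u+h)=\theta\,w(2h)+m(h)\,w(u).
\end{equation}

\emph{Step 4: solving \eqref{e_dal}.} Subtract $2w(u)$, divide by $h^2$, and integrate against a test function $\rho\in C_c^\infty(0,\infty)$. As $h\to0$,
\[
\frac{\theta\,w(2h)}{h^2}\int\rho+\frac{m(h)-2}{h^2}\int\rho w\ \longrightarrow\ \int\rho''w.
\]
The functionals $\int\rho$ and $\int\rho w$ are independent. So the finite limits
\[
\alpha=\lim_{h\to0}\theta\,w(2h)/h^2,\qquad \beta=\lim_{h\to0}(m(h)-2)/h^2
\]
exist, and $w''=\alpha+\beta w$ in the sense of distributions. Therefore $w$ agrees almost everywhere with a classical solution, and by monotonicity it agrees everywhere. Now $g'=-1/w$, so \eqref{e_int} holds and $w(0)=0$. Also $\beta\ge0$, since otherwise $w$ would be bounded.

If $\beta=0$, then $w(u)=w'(0)u+\alpha u^2/2$, and \eqref{e_int} forces $\alpha>0$. So $\theta>0$, and the finiteness of $\alpha$ gives $w'(0)=0$. Thus $g(u)$ is proportional to $1/u$.

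If $\beta=\lambda^2$ with $\lambda>0$, then \eqref{e_int} forces $w(u)$ to be asymptotic to a positive multiple of $e^{\lambda u}$. Hence $g(2a)/g(a)\to0$ as $a\to\infty$, so $\theta=0$ and $\alpha=0$. Thus $w(u)$ is proportional to $\sinh\lambda u$, and $g(u)$ to $-\ln\tanh(\lambda u/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_three}]
First we check the listed distances. After an edge $km$ of length $\ell$ is inserted, the shortest-path distance between $i$ and $j$ becomes
\[
\min\{d(i,j),\ d(i,k)+\ell+d(m,j),\ d(i,m)+\ell+d(k,j)\}.
\]
The resistance distance obeys the same formula unless all four vertices lie in one component. In that case the rank-one inversion formula gives
\[
d(i,j)-\frac{\bigl(d(i,m)+d(j,k)-d(i,k)-d(j,m)\bigr)^2}{4\,(\ell+d(k,m))}.
\]
The Ising distance is a metric by Griffiths' inequality $\langle s_is_k\rangle\ge\langle s_is_j\rangle\langle s_js_k\rangle$. With $t=e^{-\lambda\ell}$, the new correlation is
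\begin{equation}
\label{e_ising}
\frac{\langle s_is_j\rangle+t\,\langle s_is_js_ks_m\rangle}{1+t\,\langle s_ks_m\rangle}.
\end{equation}
For $m=j$ this is a three-point rule, since $s_j^2=1$.

Conversely, the three laws of Proposition~\ref{p_three} are those of $d^s$, $d^r$, and the Ising distance. It suffices to show that two network metrics with three-point rules and the same $P$ coincide. We use induction on the number of edges. Let $G$ be connected, let $i\ne j$, and let $e=jk$ be an edge. The two metrics agree on $G-e$. Their values on $\{i,j,k\}$ are realized by a forest $F$, which we take to be a star, possibly degenerate, if these values are finite. For both metrics, $d_G(i,j)=d_{F+e}(i,j)$. In the finite case this is the right side of \eqref{e_star}. Otherwise $e$ is a bridge of $G$, so $F+e$ is a forest and (i) applies. Hence the metrics agree on~$G$.

A four-point rule includes a three-point rule, so it remains to exclude the Ising distance. On $K_4$ with $\tanh J_e=\tau$ for all edges, the pair correlations have a common value $r=\tau+O(\tau^2)$. The four-spin correlation is $3\tau^2+O(\tau^3)$, the leading term coming from the three perfect matchings. On a star with four arms and $\tanh J_e=\sqrt r$, the leaves have the same pair correlations, but their four-spin correlation is $r^2$. For small $\tau$, formula \eqref{e_ising} gives different values on these two networks.
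\end{proof}

\section{Logarithmic forest distances and an extra terminal}
\label{s_forest}

The distances of~\cite{Che1} lie outside Definition~\ref{d_dist}: on a path, they give different values to edges of equal length. They nevertheless admit exact reduction if one extra terminal is kept. We show that this description determines them.

Give the vertices of a connected network $G$ weights $m_i\ge0$, not all zero. Join a new vertex $o$ to each $i$ with $m_i>0$ by an edge of length $1/m_i$, and let $R$ be the resistance distance in the enlarged network. Let $L$ be the Laplacian of $G$ with conductances $1/\ell_e$, and put $(q_{ij})=(L+\operatorname{diag}m)^{-1}$. Then
\[
R(i,o)=q_{ii},\qquad R(i,j)=q_{ii}+q_{jj}-2q_{ij}.
\]

\begin{thm}
\label{t_forest}
Suppose that $\delta(i,j)$ is one fixed function of $R(i,o)$, $R(j,o)$, and $R(i,j)$ for all $G$ and $m$. Suppose also that $\delta$ is symmetric, positive for $i\ne j$, and additive at the cutpoints of $G$. Then, for some $\gamma>0$ and all $i\ne j$,
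\[
\delta(i,j)=\gamma\ln\frac{\sqrt{q_{ii}\,q_{jj}}}{q_{ij}}.
\]
\end{thm}

For $m_i\equiv1/\alpha$, this is the logarithmic forest distance of~\cite{Che1} built from $(I+\alpha L)^{-1}$.

\begin{proof}
Write $\delta(i,j)=f(q_{ii},q_{jj},q_{ij})$. By the maximum principle, $0<q_{ij}\le\min(q_{ii},q_{jj})$. Put $h(x,z)=f(x,z,z)$ for $x>z$, and $h(z,z)=0$. We apply additivity to paths $i,k,j$.

If only $k$ has positive weight, equal to $1/z$, then $q_{kk}=q_{ik}=q_{kj}=q_{ij}=z$, while $q_{ii},q_{jj}>z$ are arbitrary. Hence $f(x,y,z)=h(x,z)+h(y,z)$. If only $j$ has positive weight, we get $h(x,z)=h(x,y)+h(y,z)$ for $x>y>z$. So $f(x,y,z)=\psi(x)+\psi(y)-2\psi(z)$ for a strictly increasing function~$\psi$.

Now let all three weights be positive, and put $y=q_{kk}$. Then $q_{ik}=sy$, $q_{kj}=ty$, and $q_{ij}=sty$, where $s=1/(1+m_i\ell_{ik})$ and $t=1/(1+m_j\ell_{kj})$. All $s,t\in(0,1)$ and $y>0$ occur. Additivity gives
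\[
\psi(y)-\psi(sy)=\psi(ty)-\psi(sty).
\]
So $\psi(y)-\psi(sy)$ depends only on $s$. It is positive and turns products in $s$ into sums, and is therefore a positive multiple of $-\ln s$.
\end{proof}

\section{Concluding remarks}

The results describe what must be given up in passing from $d^s$ to $d^r$. By Theorem~\ref{t_three}, no other network metric keeps their four-point update rule. By Theorem~\ref{t_main}, a smooth interpolation that remains reducible and of finite type must run through the Tutte distances, where Corollary~\ref{c_hard} applies. The logarithmic forest distances avoid both obstacles by adding a terminal, and Theorem~\ref{t_forest} shows that their formula is then forced.

\subsubsection*{On nonlinear resistances}
For $1<p<\infty$, the $p$-resistance is the minimum of $\sum_e\ell_e|f_e|^p$ over unit flows $f$. It is a reducible network distance with $g(\ell)=\ell^{-1/(p-1)}$, so $w$ is proportional to $\ell^{p/(p-1)}$. The derivation of \eqref{e_list} applies unchanged to the smooth responses generated by \eqref{e_flows}. For $p\ne2$, this $w$ belongs to none of the spaces in \eqref{e_list}. Hence no bounded list of continuous parameters describes three-terminal $p$-resistance networks exactly, even when they are ladders. This goes beyond the failure of the star-triangle transformation found in~\cite{KK}.

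\subsubsection*{On replacement networks of bounded size}
Let $d$ be smooth and reducible. Suppose that every three-terminal network has the same response as one with at most $M$ vertices, with no continuity required of the replacement. After parallel edges are merged, the replacements lie on finitely many marked graphs with at most $N=\binom M2$ edges. The values of their responses at $N+1$ given points therefore form a null set in $\R^{N+1}$. So \eqref{e_eval} cannot be a local diffeomorphism. This was the only use of finite type, and $d$ is again a Tutte distance.

\subsubsection*{On the hypotheses}
Theorem~\ref{t_main} neither assumes nor asserts the triangle inequality. For $\lambda\mu\ge1$, it follows from the FKG inequality~\cite{Gri}. For $\lambda\mu<1$, it is tied to questions of negative correlation~\cite{BCHS,CR}. Smoothness makes $d^s$ appear in Theorem~\ref{t_main} only as a limit. We do not know whether $d^s$ is the only nonsmooth reducible network distance of finite type.

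\end{document}
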